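# A converse to Baker's theorem on lens space surgeries from the Poincaré sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baker constructed knots $K_n$ in the Poincaré sphere $\mathcal P$ with a surgery to $L(3n^2+n+1,-n^2)$, and showed that they have tunnel number two when $|n|\ge4$. We prove a converse, up to the leading coefficient. If a lens space arises by integer surgery on a knot in $\mathcal P$, but not on a doubly primitive knot, then it is $L(fn^2+n+1,-n^2)$ with $f\ge3$ odd. The new ingredient is a contact-geometric obstruction at the slope $2g-1$, the case left open by Caudell. It also answers a question of Baker and excludes nontrivial connected sums of lens spaces at that slope. Finally, we settle the one remaining tunnel number in Baker's family and prove that all his tunnel number two knots are hyperbolic.

## 1. Introduction

Orient $\mathcal P$ as the boundary of the negative definite $E_8$ plumbing, so that $d(\mathcal P)=2$. The lens space $L(p,q)$, with $p\ge2$, is $-p/q$ surgery on the unknot. For a knot $K$ in a homology sphere, write $g$ for its genus, $K(r)$ for its $r$-surgery, and $K^*$ for the dual knot.

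Suppose $p>0$ and $K(p)$ is a lens space. Call an integer $k$ a *parameter* of the surgery if the core of a Heegaard solid torus is homologous to $\pm k[K^*]$. Then $K(p)=L(p,-k^2)$, and the parameters are the integers congruent to $\pm k^{\pm1}$ modulo $p$. So $(p,k)$ records the lens space together with the class of the dual knot. For example, $(ab\pm1)$-surgery on the torus knot $T(a,b)$ has parameter $a$.

### Previous results

Baker [Ba2, Theorems 1 and 7] constructed knots $K_n\subset\mathcal P$ with a lens space surgery of slope
$$p=3n^2+n+1=2g(K_n)-1$$
and parameter $n$. The lens space is $L(p,-3n+2)\cong L(p,-n^2)$. He proved that $K_n$ has tunnel number two for $|n|\ge4$, so that it is not doubly primitive. He observed that the tunnel number is one for $-3\le n\le2$.

Every integer lens space surgery on a knot in $\mathcal P$ has positive slope $p\ge2g-1$ [T2, Ra]. If $p\ge2g$, Caudell [C2, Theorem 1.9] showed that the lens space also arises from one of Tange's doubly primitive knots [T1].

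For $p=2g-1$, the known examples are Baker's knots and the duals of Hedden's knots [He, Ra, Ba1]. The latter are doubly primitive and realize all pairs with $k^2+k+1\equiv0\pmod p$, which is Berge's type VII. The best restriction I know of is that $(p,k)$ must also come from some Berge knot in $S^3$. This is [Ba2, Theorem 8], which builds on [Gr, Ra]; see also [C2, Theorem 1.10]. Baker asked which Berge knots occur, and specifically whether $T(n,3n+1)$ with slope $3n^2+n-1$ does [Ba2, Question 9(1)].

Caudell also classified the knots in $\mathcal P$ with a surgery to a nontrivial connected sum of lens spaces, except at the slope $2g-1$. He left open whether two summands can occur there [C2, §1.2].

### New results

**Theorem A.** *Let $\Sigma$ be an L-space integer homology sphere with $d(\Sigma)=2$, for instance $\mathcal P$. Let $K\subset\Sigma$ have genus $g\ge2$ and put $p=2g-1$. Suppose $K(p)$ is a connected sum of one or more lens spaces. Then $K(p)$ is a single lens space, and the surgery has a parameter $k$ such that*

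- **(H)** *$k^2+k+1\equiv0\pmod p$, or*
- **(B)** *$p=fk^2+k+1$ for some odd integer $f\ge3$.*

Hedden's knots realize all of (H), and Baker's knots realize all of (B) with $f=3$.

**Corollary B.** *If a lens space arises by integer surgery on a knot in $\mathcal P$, but not on a doubly primitive knot in $\mathcal P$, then it is $L(fn^2+n+1,-n^2)$ with $n\neq0$ and $f\ge3$ odd.*

Say that a lens space surgery on a Berge knot *occurs in $\mathcal P$* if its pair $(p,k)$ also comes from a $(2g-1)$-surgery on a knot in $\mathcal P$.

**Corollary C.** *A surgery on a Berge knot other than a torus knot or the unknot occurs in $\mathcal P$ if and only if it has type VII. For $2\le a<b$, the $(ab-1)$-surgery on $T(a,b)$ never occurs in $\mathcal P$. In particular, Baker's question about the slope $3n^2+n-1$ has a negative answer for all $|n|\ge2$.*

**Corollary D.** *A knot in $\mathcal P$ with a surgery to a connected sum of two or more lens spaces is an exceptional fiber, or a once- or twice-iterated cable of one.*

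We also sharpen Baker's theorem for his own knots.

**Theorem E.** *The knot $K_3$ has tunnel number two. Hence $K_n$ has tunnel number two exactly when $n\ge3$ or $n\le-4$. Moreover, $K_n$ is hyperbolic for all $n\notin\{-2,-1,0,1\}$.*

I do not determine which lens spaces in (B) with $f\ge5$ actually occur. Given [C2], this is all that remains of the integer lens space realization problem for $\mathcal P$.

### Method

Hedden and Plamenevskaya [HP] showed that duals of lens space surgeries support tight contact structures, and suggested using this to study such surgeries; see also Cornwell [Cor]. Our observation is that when $p=2g-1$, the Euler class of the resulting tight structure on $-K(p)$ is dual to $K^*$ itself. We combine the classification of tight structures on lens spaces with Greene's lattice method [Gr], as adapted by Caudell [C1]. This forces many lattice vectors to have all coordinates in $\{0,1\}$. The proof of Theorem A uses neither Berge's list nor Greene's classification of linear changemaker lattices.

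## 2. A tight contact structure

In §§2–5, let $\Sigma,K,p$ be as in Theorem A. Put $Y=K(p)$ and let $M$ be the exterior of $K$. Floer homology has coefficients in $\mathbb F=\mathbb Z/2$.

The manifold $M$ is irreducible, since a closed summand of $M$ would be both a homology sphere and a summand of $Y$. Therefore $K$ is fibered [OS1, Ni, T2]. Its fiber $F$ has $\chi(F)=-p$. The fibration is a rational open book on $-Y$ with binding $K^*$, so it supports a contact structure $\xi$ on $-Y$ [BEV].

**Proposition 2.1.** *The structure $\xi$ is tight, and $e(\xi)=\pm\mathrm{PD}[K^*]$.*

The orientation matters at this slope, so we include a proof of tightness.

*Proof.* We use [HP, Theorem 1.1]. For the binding of a rational open book on a manifold $Q$, the lowest nontrivial filtered subcomplex of $\widehat{CF}(-Q)$ has homology $\mathbb F$, and its generator maps to the contact invariant in $\widehat{HF}(-Q)$. Dually, the top knot Floer group of the binding in $Q$ is $\mathbb F$, and the contact invariant is nonzero exactly when $\widehat{HF}(Q)$ maps onto this group. A nonzero invariant implies tightness [OS2]. We take $Q=-Y$.

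Since $\Sigma$ and $K(p)$ are L-spaces, the surgery exact triangle shows that $K(p+1/m)$ is an L-space for all $m\ge1$. This manifold is obtained from $Y$ by $(-m)$-surgery on a meridian of $K$, and that meridian is isotopic in $Y$ to $K^*$. So all large positive framed surgeries on $K^*\subset Q$ are L-spaces.

Let $x$ generate the top knot Floer group. Let $C$ be a reduced model of $CFK^\infty(Q,K^*)$ in the spin$^c$ structure containing $x$. Normalize the filtrations $(i,j)$ so that $x$ lies at $(0,1)$. Put
$$A=C\{i\le0,\ j\le0\},\qquad B=C\{i\le0\}.$$
Then $B/A=\mathbb Fx$.

By the large surgery formula for rationally null-homologous knots [OS3, Theorem 4.1], the complex $A/UA$ computes $\widehat{HF}$ of a large positive surgery in one spin$^c$ structure. Thus $H_*(A/UA)=\mathbb F$. As $A$ is a finitely generated free graded complex over $\mathbb F[U]$, it follows that $H_*(A)\cong\mathbb F[U]$.

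The connecting map $\mathbb Fx\to H_*(A)$ goes from a torsion module to a free module, so it vanishes. Hence $H_*(B)\to\mathbb Fx$ is onto. This map factors through $H_*(C\{i=0\})\subset\widehat{HF}(Q)$. Therefore $\xi$ is tight.

For the Euler class, write $Q=M\cup V$, where $V$ is a neighborhood of $K^*$. In the standard model, the contact form on $V$ is $\alpha(r)\,d\psi+\beta(r)\,d\phi$, and the Reeb field is transverse to the pages in $M$. Projection along the Reeb field identifies $\xi|_M$ with the tangent bundle to the pages. Along $\partial M$, the radial field $\partial_r$ lies in both bundles.

The section $r\partial_r$ of $\xi|_V$ vanishes transversely along $K^*$. Extend it generically over $M$. By the Poincaré–Hopf theorem, its zero set in $M$ meets a page algebraically $\chi(F)=-p$ times. This zero set is therefore $\pm p$ times a generator of $H_1(M)\cong\mathbb Z$, and so vanishes in $H_1(Q)\cong\mathbb Z/p$. Only $\pm[K^*]$ remains. ∎

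## 3. Euler classes and oriented graphs

For each summand $L(p',q')$ of $Y$, expand $p'/q'=a_1-1/(a_2-\cdots)$ with all $a_i\ge2$. Let $X$ be the boundary sum of the corresponding negative definite linear plumbings, so that $\partial X=Y$. The plumbing graph $\Gamma$ is a disjoint union of paths. Number its vertices $1,\dots,N$.

Let $\Lambda$ be $H_2(X)$ with the negative of its intersection form. It has a basis $x_1,\dots,x_N$ with $x_i\cdot x_i=a_i$, with $x_i\cdot x_j=-1$ for adjacent vertices, and with all other products zero. It has no vector of norm $1$.

Let $x_1^*,\dots,x_N^*$ be the dual basis. Under the identification $H^2(Y)=\Lambda^*/\Lambda$, the class $[x_i^*]$ is Poincaré dual to the meridian of the $i$th unknot in the plumbing diagram. The meridians at the two ends of a path are the cores of the Heegaard solid tori of that summand.

When $\Gamma$ is a single path, numbered in order, define
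$$D_{-1}=0,\quad D_0=1,\quad D_i=a_iD_{i-1}-D_{i-2},\qquad \delta_i=D_i-D_{i-1}.$$
Then $D_N=p$ and $Y\cong L(p,D_{N-1})$. The recursion gives
$$\delta_0=1,\qquad\delta_i-\delta_{i-1}=(a_i-2)D_{i-1}\ge0,\tag{1}$$
and
$$[x_i^*]=D_{i-1}[x_1^*],\qquad x_i^*\cdot x_N^*=D_{i-1}/p.\tag{2}$$

**Lemma 3.1.** *For any tight contact structure on $-Y$, the edges of $\Gamma$ can be oriented so that the Euler class is represented by $\sum_{i\to j}(x_i^*-x_j^*)$.*

*Proof.* A tight structure on a connected sum is a connected sum of tight structures [Col]. So we may assume $Y=L(p,q)$.

Write $p/(p-q)=[b_1,\dots,b_n]$ with $b_j\ge2$. By Giroux [Gi] and Honda [Ho], every tight structure on $-Y=L(p,p-q)$ is Legendrian surgery on the corresponding chain of unknots. The rotation numbers satisfy $|r_j|\le b_j-2$ and $r_j\equiv b_j\pmod2$. The Euler class is dual to $\sum r_j\mu_j$, where $\mu_j$ is the $j$th meridian.

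We have $\mu_j=\nu_j\mu_1$, where $\nu_1=1$ and $\nu_j$ is the numerator of $[b_1,\dots,b_{j-1}]$. The descriptions of $-Y$ as $p/q$ surgery and as $-p/(p-q)$ surgery on the unknot differ by a Rolfsen twist, which preserves the meridian. So $\mu_1$ is dual to $\pm[x_1^*]$.

Each $r_j$ is a sum of $b_j-2$ signs, and $[x_{i+1}^*-x_i^*]=\delta_i[x_1^*]$. It therefore suffices to prove the following claim: the list $\delta_1,\dots,\delta_{N-1}$ consists of the numbers $\nu_j$, each repeated $b_j-2$ times.

By Riemenschneider's rule [Ri], every dual pair $(a;b)$ is obtained from $(2;2)$ by the two moves
$$(a;b)\mapsto(a_1,\dots,a_N+1;\ b_1,\dots,b_n,2),\qquad(a;b)\mapsto(a_1,\dots,a_N,2;\ b_1,\dots,b_n+1).$$
Both lists are initially empty. The first move changes neither. The second appends $p-D_{N-1}$ to one list and $\nu_n$ to the other. These numbers are equal, because $D_{N-1}$ and $\nu_n$ are the inverses modulo $p$ of $q$ and $p-q$ in the range $(0,p)$. ∎

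Fix an orientation of $\Gamma$ corresponding to $\xi$.

## 4. The lattice embedding

Let $W$ be the trace of $p$-surgery on $K$, and put $Z=X\cup_Y(-W)$. This is a negative definite manifold with boundary $\Sigma$, obtained from $X$ by attaching one 2-handle.

Let $\Omega$ be $H_2(Z)$ with the negative of its intersection form. It is positive definite and unimodular of rank $N+1$. A generator $\sigma$ of $H_2(W)$ satisfies $\sigma\cdot\sigma=p$ and $\Lambda=\sigma^\perp$. Orthogonal projection $\pi:\Omega\to\Lambda^*$ is onto, and
$$v\cdot v'=\pi v\cdot\pi v'+\frac{(v\cdot\sigma)(v'\cdot\sigma)}p.\tag{3}$$

We use two facts recorded in [C1, §2.1 and Lemma 9], following Ozsváth–Szabó, Tange and Greene. First, the torsion coefficients of $K$ satisfy $t_0\ge t_1\ge\dots\ge t_{g-1}\ge1$. Second, since $X$ is sharp, for $0\le i\le g-1$ we have
$$\min\{c\cdot c:\ c\in\Omega\text{ characteristic},\ c\cdot\sigma\equiv p-2i\ (\mathrm{mod}\ 2p)\}=N+1-4d(\Sigma)+8t_i.\tag{4}$$
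For $\Sigma=\mathcal P$, the next lemma is contained in [C1, Theorem 3].

**Lemma 4.1.** *We have $\Omega\cong\mathbb Z^{N+1}$. Some vector in $\{\pm1\}^{N+1}$ has product $1$ with $\sigma$. No coordinate of $\sigma$ is zero, and some coordinate is $\pm1$.*

*Proof.* Since $p$ is odd, every characteristic vector lies, up to sign, in one of the sets in (4). The right side of (4) is $N+1+8(t_i-1)\ge N+1$. By Elkies [El], a positive definite unimodular lattice with no characteristic vector of norm less than its rank is standard.

A vector $c\in\{\pm1\}^{N+1}$ has $|c\cdot\sigma|\le p$. By (4), the values of $|c\cdot\sigma|$ on these vectors are exactly the numbers $p-2i$ with $t_i=1$. By monotonicity of the $t_i$, they are all the odd numbers $1,3,\dots,\sum|\sigma_j|$. In particular, $c\cdot\sigma$ takes the values $1$ and $\sum|\sigma_j|-2$. The second value forces some $|\sigma_j|=1$.

A zero coordinate of $\sigma$ would give a vector of norm $1$ in $\Lambda$. ∎

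Index the coordinates by $0,\dots,N$, with $\sigma_0=\pm1$. Solving the equation $v\cdot\sigma=0$ for $v_0$ shows:

**(S)** *If $0\notin R$, then the coordinate projection $\Lambda\to\mathbb Z^R$ is onto.*

Regard $v\in\Omega$ as a class in $H^2(Z)$. Its restriction to $Y$, computed through $X$, is $[\pi v]$. Computed through $W$, it is $\pm(v\cdot\sigma)\mathrm{PD}[K^*]$, because $H^2(W)$ is generated by the dual of the cocore.

Now apply Proposition 2.1 and Lemma 3.1, changing the sign of $\sigma$ if necessary. We obtain a vector $\kappa\in\Omega$ with
$$\kappa\cdot\sigma=1,\qquad\pi\kappa=\sum_{i\to j}(x_i^*-x_j^*).\tag{5}$$

Call a set $I$ of vertices *closed* if $i\to j$ and $j\in I$ imply $i\in I$. Write $x_I=\sum_{i\in I}x_i$.

**Lemma 4.2.** *After changing the signs of some coordinates, $x_I\in\{0,1\}^{N+1}$ for every closed set $I$.*

*Proof.* Put $c=\kappa+x_1+\dots+x_N$, so that $c\cdot\sigma=1$. For $y=\sum y_ix_i\in\Lambda$, direct expansion gives
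$$y\cdot y-c\cdot y=\sum_i(a_i-\deg i)\,y_i(y_i-1)+\sum_{i\to j}(y_i-y_j)(y_i-y_j-1).\tag{6}$$
Since $a_i\ge2\ge\deg i$, the right side is even and nonnegative. It vanishes when $y=x_I$ with $I$ closed.

Thus $c$ is characteristic on $\Lambda\oplus\mathbb Z\sigma$. This sublattice has odd index $p$, so $c$ is characteristic in $\Omega$.

The characteristic vectors having product $1$ with $\sigma$ are the vectors $c-2y$ with $y\in\Lambda$. Their norms are $c\cdot c+4(y\cdot y-c\cdot y)$. By (6), the vector $c$ and all the vectors $c-2x_I$ with $I$ closed have minimal norm among them. By Lemma 4.1 that minimum is $N+1$, so these vectors lie in $\{\pm1\}^{N+1}$. Choose signs so that $c=(1,\dots,1)$. ∎

## 5. Proof of Theorem A

**Lemma 5.1.** *Partition the vertices as $A\sqcup T\sqcup B$, with no edge between $A$ and $B$. Suppose $T$ is empty, a single source, or a single sink. Then $x_a$ and $x_b$ have disjoint supports in $\mathbb Z^{N+1}$ for all $a\in A$ and $b\in B$.*

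*Proof.* Let $I$ be the set of vertices of $A\setminus\{a\}$ from which a directed path in $A$ leads to $a$. Define $J\subset B\setminus\{b\}$ in the same way. Put $H=I\cup J\cup T$ if $T$ is a source, and $H=I\cup J$ otherwise.

The sets $H$, $H\cup\{a\}$, $H\cup\{b\}$ and $H\cup\{a,b\}$ are closed. With $z=x_H$, the four vectors
$$z,\quad z+x_a,\quad z+x_b,\quad z+x_a+x_b$$
therefore lie in $\{0,1\}^{N+1}$. If $x_a$ and $x_b$ were both nonzero in coordinate $j$, both entries would equal $1-2z_j$. The last vector would then have the entry $2-3z_j\notin\{0,1\}$. ∎

**Step 1: $Y$ is a lens space.** Suppose $\Gamma$ is disconnected. Let $A$ be one component and $B$ the rest. Let $R_A$ and $R_B$ be the unions of the supports of the corresponding basis vectors. They are disjoint by Lemma 5.1, so one of them, say $R_B$, omits $0$. By (S), the vectors $x_b$ with $b\in B$ span $\mathbb Z^{R_B}$. This is impossible, since $\Lambda$ has no vector of norm $1$.

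So $\Gamma$ is a path. Put $\epsilon_i=1$ if $i\to i+1$, and $\epsilon_i=-1$ otherwise.

**Step 2: a congruence.** Let $v\in\Omega$ be any vector with $\pi v=x_N^*$, and put $k=v\cdot\sigma$. Since $v-k\kappa\in\Lambda$, we have $[x_N^*]=\pm k\,\mathrm{PD}[K^*]$. Thus $k$ and $-k$ are parameters.

Apply (2), (3) and (5) to the integers $v\cdot v$ and $v\cdot\kappa$. This gives
$$D_{N-1}+k^2=p\,(v\cdot v),\qquad\sum_{i=1}^{N-1}\epsilon_i\delta_i\equiv k\pmod p.\tag{7}$$
Also $\sum_{i=1}^{N-1}\delta_i=D_{N-1}-1$. If all the $\epsilon_i$ equal one sign $\epsilon$, then (7) yields $k^2+\epsilon k+1\equiv0\pmod p$. So the parameter $\epsilon k$ satisfies (H).

From now on, assume the signs are not all equal. Then there is a *turning vertex*, meaning a source or sink $m$ with $1<m<N$.

**Step 3: the structure at a turning vertex.** Let $L$ be the union of the supports of $x_1,\dots,x_{m-1}$, and $R$ that of $x_{m+1},\dots,x_N$. These sets are disjoint by Lemma 5.1. Call $m$ *right* if $0\notin R$, and *left* otherwise. In the second case $0\notin L$.

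Suppose $m$ is right, and let $y$ be the projection of $x_m$ to $\mathbb Z^R$. By (S), the $N-m+1$ vectors $y,x_{m+1},\dots,x_N$ span $\mathbb Z^R$. The last $N-m$ of them are independent and orthogonal to the nonzero vector $\sigma|_R$. So $|R|\ge N-m+1$, and our spanning set is a basis.

Its Gram matrix is tridiagonal, with diagonal entries $y\cdot y,a_{m+1},\dots,a_N$ and off-diagonal entries $-1$. Taking determinants gives
$$(y\cdot y)E-E'=1,$$
where $E>E'\ge1$ are the determinants of the chains $(a_{m+1},\dots,a_N)$ and $(a_{m+2},\dots,a_N)$. Hence $y\cdot y=1$ and $E-E'=1$. By (1), applied to the reversed chain,
$$a_{m+1}=\dots=a_N=2.$$

Now put $v=y+x_{m+1}+\dots+x_N$. Then $v\cdot x_i=0$ for $i<N$, while $v\cdot x_N=1$ and $v\cdot v=1$. So $\pi v=x_N^*$. With $k=v\cdot\sigma$, equation (7) gives $\delta_N=k^2$. By (1),
$$\delta_i=k^2\qquad(m\le i\le N).\tag{8}$$

Symmetrically, a left turning vertex gives a unit vector $v'$ with $\pi v'=x_1^*$.

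**Step 4: conclusion.** Reverse the numbering of the path if necessary, so that some turning vertex is right. Take $v$ and $k$ from Step 3. Then $k^2=\delta_N$.

Let $m$ now be the first turning vertex. We claim that (8) holds for this $m$. This is clear if $m$ is right. If $m$ is left, we also have a unit vector $v'$ with $\pi v'=x_1^*$. It is not $\pm v$, so by (2) and (3),
$$0=v\cdot v'=\frac{1+k\,(v'\cdot\sigma)}p.$$
Hence $\delta_N=k^2=1$. By (1), all the $\delta_i$ equal $1$, and (8) holds again.

Let $h\ge1$ be the number of indices $i$ with $\epsilon_i\ne\epsilon_1$, and put $f=2h+1$. All these indices satisfy $m\le i\le N-1$. Since $D_{N-1}=p-k^2$, equation (8) gives
$$\sum_{i=1}^{N-1}\epsilon_i\delta_i=\epsilon_1(D_{N-1}-1-2hk^2)=\epsilon_1(p-1-fk^2).$$
By (7), $p$ divides $fk^2+\epsilon_1k+1$.

On the other hand, $p=1+\sum_{i=1}^N\delta_i\ge1+(h+1)k^2$. Therefore
$$0<fk^2+\epsilon_1k+1\le(2h+2)k^2+1<2p.$$
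So $p=fk^2+\epsilon_1k+1$, and the parameter $\epsilon_1k$ satisfies (B). This proves Theorem A. ∎

## 6. Proofs of the corollaries

*Proof of Corollary B.* The slope satisfies $p\ge2g-1$. If $p\ge2g$, the lens space arises from a Tange knot [C2, Theorem 1.9]. If $p=2g-1$ and (H) holds, it arises from the dual of a Hedden knot [Ba1; Ba2, §5]. Both kinds of knot are doubly primitive. By Theorem A, only (B) remains. ∎

*Proof of Corollary C.* The dual of a Berge knot is the unique simple knot in its homology class, so the Berge knot is determined by $(p,k)$. Case (H) is type VII, and it occurs in $\mathcal P$. Case (B) is the $(k(fk+1)+1)$-surgery on the possibly trivial torus knot $T(k,fk+1)$. This proves the first statement.

Now let $p=ab-1$ with $2\le a<b$ coprime, and suppose the surgery on $T(a,b)$ occurs in $\mathcal P$. The parameters are congruent to $\pm a$ or $\pm b$, and $a^2<p$. We claim that $p=fa^2\pm a+1$ for some integer $f$.

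Condition (H) is invariant under $k\mapsto k^{-1}$. So in case (H), $p$ divides $a^2\pm a+1$. This number is positive and less than $2p$, so it equals $p$.

In case (B) we have $k^2<p$. If $k\equiv\pm a$, it follows that $|k|=a$. If $k\equiv\pm b$, then $ak\equiv\pm1$ and $1<|ak|<p$, so $a|k|=ab-2$. This forces $a=2$ and $|k|=b-1$. The inequality $k^2<p$ then gives $b=3$, so again $|k|=a$. This proves the claim.

Reducing $ab-1=fa^2\pm a+1$ modulo $a$ gives $a=2$. The left side is then $1$ modulo $4$ and the right side is $3$ modulo $4$, a contradiction. ∎

*Proof of Corollary D.* If there are at least three summands, the knot is a regular fiber [C1, Theorem 1], which is a cable of an exceptional fiber. If there are two summands, the slope is at least $2g-1$ [C2, §1.1]. Theorem A excludes equality. For larger slopes the conclusion is [C2, Corollary 1.6]. ∎

## 7. Proof of Theorem E

### The tunnel number of $K_3$

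We use the decomposition in the proof of [Ba2, Theorem 1]. Baker set aside $n=3$ because one piece then has two Seifert fibrations.

The knot $K_3$ has tunnel number at most two. It has a surgery $M^\alpha\cup_TM^\beta$, where $M^\alpha$ is Seifert fibered over $D^2(3,5)$ and $M^\beta$ over $D^2(2,2)$. Filling $M^\alpha$ along the fiber of $M^\beta$ gives the double branched cover of the pretzel knot $P(5,3,-2)$. Filling $M^\beta$ along the fiber of $M^\alpha$ gives the double branched cover of $P(-2,-2,2)$. Both fillings have finite noncyclic fundamental group.

Filling $M^\beta$ along the fiber of either of its two fibrations gives infinite fundamental group. So the fibrations never match across $T$, and $T$ is the torus decomposition.

Kobayashi's classification [Ko] applies to a Heegaard genus two manifold whose torus decomposition consists of one separating torus. It says that one of the following holds:

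1. One piece is Seifert fibered over the disk with two exceptional fibers, and filling the other piece along that fiber gives a manifold of Heegaard genus at most one.
2. One piece is the exterior of a two-bridge knot.

The two fillings above exclude the first case. A Seifert fibered two-bridge knot exterior has base $D^2(2,s)$ with $s$ odd, which excludes the second.

So this surgery has Heegaard genus at least three, and $K_3$ has tunnel number two. The remaining tunnel numbers are Baker's.

### Hyperbolicity

For $n\notin\{-2,-1,0,1\}$, the slope $3n^2+n+1$ is $15$ or at least $25$. The following proposition therefore completes the proof.

**Proposition 7.1.** *Suppose $K\subset\mathcal P$ is not hyperbolic and $K(p)$ is a lens space with $p=2g-1$. Then $p\in\{3,5,7,11,13,19\}$.*

*Proof.* The exceptional fibers of orders $y=5,3,2$ have genera $1,2,4$. Put $h=1,3,7$ respectively, so that $h$ is twice the genus minus one. The regular fiber has slope $(hy+1)/y$ on the exceptional fiber. So $r/s$-surgery on the exceptional fiber is a lens space only if
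$$|yr-(hy+1)s|=1.\tag{9}$$

If the exterior $M$ is Seifert fibered, then $K$ is a fiber of $\mathcal P$. A regular fiber has no lens space surgery, so $p\in\{3,7\}$.

Otherwise $M$ contains an essential torus $T$. Let $M_0$ be the part of $M$ between $T$ and $\partial M$. The torus $T$ compresses in both $M_0(\infty)$ and $M_0(p)$. By Gabai [Ga1] and Scharlemann [Sc], each of these fillings is a solid torus unless its slope is that of a cabling annulus. In the latter case the filling has a lens space summand. Since $\mathcal P$ is a homology sphere, $V=M_0(\infty)$ is a solid torus.

Suppose $p$ is the slope of a cabling annulus. Then $K$ is a cable of some knot $K'$, with winding number $w\ge2$. Since $K(p)$ is prime, $K'(1/w)=S^3$. This contradicts the L-space slope bound $1/w\ge2g(K')-1\ge1$.

So both fillings are solid tori. By [Ga1, Ga2], $K$ is the closure in $V$ of a braid
$$(s_b\cdots s_1)(s_{w-1}\cdots s_1)^t,\qquad w\ge2,\quad0\le b\le w-2,\quad w\nmid t,$$
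in the standard generators $s_i$ and the Seifert framing of $V$. The slope is $p=tw+e$, where $e\in\{b,b+1\}$ if $b>0$, and $e=\pm1$ if $b=0$.

Let $K'$ be the core of $V$. Then $\gcd(p,w)=1$ and $K(p)=K'(p/w^2)$ [Go]. Since $w^2\ge4$, the theorem of Boyer and Zhang [BZ], in the form [C2, Theorem 1.4], shows that $K'$ is an exceptional fiber or a cable of one.

If $K'$ were an $(\alpha,\beta)$-cable of an exceptional fiber with winding number $\alpha\ge2$, we would have $p=\alpha\beta w^2\pm1$. Equation (9), applied to $p/(\alpha^2w^2)$, would then make $\alpha w^2\ge8$ divide $y\pm1$. This is impossible, so $K'$ is an exceptional fiber.

The slope bound for $K'$ gives $p\ge hw^2$. In particular $t>0$, so the braid is positive. The genus formula for satellites now gives
$$tw+e=2g-1=wh+t(w-1)+b.$$
Thus $t=wh+b-e$ and $p=hw^2+(b-e)w+e$.

If $e=b$, then $w\mid t$. If $e=b+1$, then $p<hw^2$. Both are impossible. Hence $b=0$, $e=-1$ and $p=hw^2+w-1$.

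Equation (9) becomes $|w^2-yw+y|=1$. Its solutions with $w\ge2$ are $(y,w)=(5,2),(5,3),(5,4),(3,2)$. They give $p=5,11,19,13$. ∎
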